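\documentclass[a4paper,11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\abgp}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Kz}{\mathrm{K}_0}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ux}{\underline{x}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\dlog}{dlog}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\setlist[enumerate]{label=\textup{(\roman*)}}

\theoremstyle{plain}
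\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Rigidity of gradings for Frobenius cluster categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grabowski and Pressland showed that homomorphisms out of the Grothendieck group of a Frobenius cluster category classify those gradings of the associated cluster algebra for which the initial cluster is homogeneous.

We remove the homogeneity hypothesis. Every grading of the upper cluster algebra by a torsion-free abelian group comes from the Grothendieck group, and that group, including its torsion, is an invariant of the abstract algebra. The underlying statements hold for every skew-symmetrisable seed, with no assumption on rank or finite generation.

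The same holds for the ordinary cluster algebra in many cases, for instance when there is a reddening sequence. We show that it is false in general, by means of a finitely generated cluster algebra of rank five having a triangulated categorification.
\end{abstract}

\section{Introduction}

A grading of a cluster algebra is usually specified on a seed: one chooses degrees for the initial variables so that the exchange relations are homogeneous, and mutation then assigns a degree to every cluster variable. This idea goes back to Fomin and Zelevinsky \cite{FZ1,FZ4} and, in the dual language of toric actions, to Gekhtman, Shapiro and Vainshtein \cite{GSV}. It was developed systematically by Grabowski \cite{Gra}. We call these gradings \emph{seed gradings}. The corresponding automorphisms form what is now known as the cluster dilation group; see for example \cite{NS}.

For a Frobenius cluster category $\cE$, Grabowski and Pressland \cite[Theorem~3.12]{GP} presented the Grothendieck group $\Kz(\cE)$ by exchange relations, following Palu \cite{Palu} in the triangulated case. They deduced that the seed gradings with values in an abelian group $\abgp$ are classified by $\Hom_\ZZ(\Kz(\cE),\abgp)$. Later work has enlarged the class of categories for which such a presentation holds: Fedele \cite{Fedele} treats higher cluster-tilting subcategories, and Grabowski and Pressland \cite[\S4]{GP2} treat extriangulated categories. The gradings that these results classify are, however, assumed from the outset to respect a cluster. This leaves open whether the algebra has other gradings, and whether $\Kz(\cE)$ can be recovered from the algebra without knowing its clusters.

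Our main aim is to answer both questions. Let $\cU$ be the upper cluster algebra attached to $\cE$, with frozen variables inverted. We prove in Theorem~\ref{t:main} that, for torsion-free $\abgp$,
\[
\{\text{all $\abgp$-gradings of the $\CC$-algebra $\cU$}\}\;\cong\;\Hom_\ZZ(\Kz(\cE),\abgp).
\]
For general $\abgp$, every grading comes from $\Kz(\cE)$ after factoring out a finite subgroup of $\abgp$, and this qualification is needed whenever $\abgp$ has torsion. Moreover, any algebra isomorphism between two such upper cluster algebras is graded with respect to a unique isomorphism of Grothendieck groups. We place no conditions on $\cE$ beyond those of \cite{GP}. Indeed, we deduce these results from Theorem~\ref{t:seeds}, which applies to the upper cluster algebra of every skew-symmetrisable seed and also classifies its locally finite derivations.

One would like the same statement for every ordinary cluster algebra $\cA$. We prove it when $\cA=\cU$, when there is a reddening sequence, and when there are at most three mutable variables. In general it is false: in Theorem~\ref{t:counter} we give a cluster algebra of rank five, without frozen variables, having a $\ZZ$-grading in which some cluster variables are not homogeneous. This algebra has a Hom-finite $2$-Calabi--Yau triangulated categorification. We have not determined whether such a failure can occur for the ordinary cluster algebra of a Frobenius cluster category.

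Our method is to show that the logarithmic volume form of a cluster is intrinsic to the algebra. The use of this form, and of the valuations along which it has a pole, comes from Gross, Hacking and Keel \cite{GHK}. For an affine log Calabi--Yau variety these valuations are known to depend only on the variety (see \cite[\S2]{Liu} for a recent account), and restrictions on the connected groups that can act on such varieties go back to Iitaka \cite{Iitaka}. When $\Spec\cU$ is a variety of this kind, our approach is thus an instance of a known principle. In general that geometry is not available, because $\cU$ need not be finitely generated \cite{Speyer}. In Example~\ref{e:Krull} we see that it need not even be a Krull domain, which answers a question recorded by Pompili \cite{Pompili}. We use instead an elementary estimate, of the kind usually named after Izumi, that is uniform over all seeds. A different rigidity theorem, for unipotent Poisson automorphisms, is due to Levitt and Yakimov \cite{LY}.

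\section{Preliminaries}

All algebras, and their homomorphisms and derivations, are over $\CC$. Let $(\ux,B)$ be a seed in the field $\cF=\CC(x_1,\dotsc,x_n)$. Thus $B$ is an $n\times r$ integer matrix with skew-symmetrisable principal part, and $x_{r+1},\dotsc,x_n$ are frozen. For $k\leq r$ the exchange relation is
\[
x_kx_k'=M_k^++M_k^-,\qquad M_k^{\pm}=\prod_{\pm b_{ik}>0}x_i^{\pm b_{ik}}.
\]
For each seed $s$ in the mutation class, let $L_s$ be the ring of Laurent polynomials in its cluster, and write $L$ for this ring at the initial seed. The cluster algebra $\cA=\cA(B)$ is generated by the cluster variables and the inverses of the frozen variables. The upper cluster algebra \cite{BFZ} is $\cU=\cU(B)=\bigcap_sL_s$. By the Laurent phenomenon \cite{FZ1} we have $\cA\subseteq\cU$, so that each $L_s$ is a localisation of both algebras. Throughout, $R$ denotes $\cA$ or $\cU$.

Every cluster variable has the form
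\begin{equation}\label{eq:sep}
c=\ux^{g(c)}\,p\,F(\hat y_1,\dotsc,\hat y_r),\qquad \hat y_k=M_k^+/M_k^-,
\end{equation}
where $g(c)\in\ZZ^r$ is its $g$-vector, $p$ is a Laurent monomial in the frozen variables, and $F$ is a polynomial with non-negative coefficients and constant term $1$ \cite{FZ4,GHKK}.

\subsection{Gradings and seed gradings}

Let $\abgp$ be an abelian group. By an \emph{$\abgp$-grading} of $R$ we mean any vector space decomposition $R=\bigoplus_{\alpha\in\abgp}R^\alpha$ with $R^\alpha R^\beta\subseteq R^{\alpha+\beta}$. Nothing is assumed about cluster variables.

Put $K=K(B)=\ZZ^n/B\ZZ^r$, and grade $L$ by $K$ by giving $x_i$ the class of the $i$th basis vector. All cluster variables are homogeneous. Hence the \emph{dilation group} $D=\Hom_\ZZ(K,\CC^\times)$ acts on $\cF$ by rescaling them, and preserves $\cA$ and $\cU$. Its eigenspaces give a grading $R=\bigoplus_{\kappa\in K}R_\kappa$.

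\begin{definition}
An $\abgp$-grading of $R$ is a \emph{seed grading} if there is a homomorphism $\delta\colon K\to\abgp$ such that $R^\alpha=\bigoplus_{\delta(\kappa)=\alpha}R_\kappa$ for all $\alpha$.
\end{definition}

The homomorphism $\delta$ is determined by the vector $G\in\abgp^n$ of degrees of the $x_i$, which is subject only to $B^tG=0$. These are therefore exactly the gradings considered in \cite{Gra,GP}.

\begin{remark}\label{r:monoid}
As $R$ is a domain containing the $x_i$, the set of $\kappa$ with $R_\kappa\neq0$ is a submonoid that generates $K$. Any additive map from it to an abelian group thus extends uniquely to $K$. In particular, a grading is a seed grading as soon as each $R_\kappa$ lies in a single $R^\alpha$.
\end{remark}

\subsection{Frobenius cluster categories}

Following \cite[Definition~3.5]{GP}, a Frobenius cluster category is a Krull--Schmidt, stably $2$-Calabi--Yau Frobenius category $\cE$ that has cluster-tilting objects, all of whose endomorphism algebras have global dimension at most $3$. Let $T=\bigoplus_{i=1}^nT_i$ be a basic cluster-tilting object, with $T_i$ projective precisely when $i>r$. Let $\Lambda=\End_\cE(T)^{\mathrm{op}}$, with simple modules $S_i$. The exchange matrix $B_T$ has entries
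\[
(B_T)_{ij}=\dim\Ext^1_\Lambda(S_i,S_j)-\dim\Ext^1_\Lambda(S_j,S_i).
\]
We write $C^T_X\in L$ for the cluster character of $X\in\cE$ defined by Fu and Keller \cite{FuKeller}, so that $C^T_{T_i}=x_i$.

\begin{theorem}[{\cite[Remark~3.9, Proposition~3.11, Theorem~3.12]{GP}}]\label{t:GP}
Suppose that $\Lambda$ is Noetherian. For every abelian group $\abgp$, the map $\delta\mapsto(\delta[T_i])_{i=1}^n$ is a bijection from $\Hom_\ZZ(\Kz(\cE),\abgp)$ to $\{G\in\abgp^n:B_T^tG=0\}$. In the resulting grading of $L$, each $C^T_X$ is homogeneous of degree $\delta[X]$.
\end{theorem}

By Yoneda's lemma, this identifies $\Kz(\cE)$ with $K(B_T)$, the class $[T_i]$ corresponding to the degree of $x_i$.

\section{Rigidity of gradings}

In this section we find a set of valuations of $\cF$ that is canonically attached to the algebra, and use it to recognise the dilation group.

By a \emph{divisor} we mean a valuation $\nu=\ord_\pi\colon\cF^\times\to\ZZ$, where $\pi$ is an irreducible polynomial in some $t_1,\dotsc,t_n$ with $\cF=\CC(t_1,\dotsc,t_n)$. Its valuation ring is denoted by $\cO_\nu$. Two kinds of divisor will be important.
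\begin{itemize}
\item A \emph{divisor of the seed $s$} is obtained by taking the $t_i$ to be the cluster of $s$ and $\pi$ to be a non-unit of $L_s$. The ring $L_s$ is the intersection of the corresponding $\cO_\nu$. Each of these is a localisation of $L_s$, and so equals the localisation of $R$ at the prime $\fp_\nu=\{f\in R:\nu(f)>0\}$.
\item For a primitive vector $m\in\ZZ^n$, the \emph{toric divisor} $\nu_m$ is given on $L$ by
\[
\nu_m\Bigl(\sum c_a\ux^a\Bigr)=\min\{m\cdot a:c_a\neq0\}.
\]
After a monomial change of coordinates, it is $\ord_{t_1}$.
\end{itemize}

Given a divisor $\nu=\ord_\pi$, let $\Omega_\nu\subseteq\Omega^1_{\cF/\CC}$ be the $\cO_\nu$-span of the forms $\dlog f=df/f$ with $f\in\cF^\times$. Number the coordinates so that $\partial\pi/\partial t_1\neq0$. This derivative is then a unit of $\cO_\nu$, so $d\pi,dt_2,\dotsc,dt_n$ is a basis of $\Omega^1_{\cO_\nu/\CC}$. Writing each $f$ as a unit times a power of $\pi$, we see that $\Omega_\nu$ is free on $\dlog\pi,dt_2,\dotsc,dt_n$. The \emph{log discrepancy} of a non-zero $n$-form
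\[
\eta=h\,\dlog\pi\wedge dt_2\wedge\dots\wedge dt_n
\]
is $\ld_\nu(\eta)=\nu(h)$. It depends only on $\nu$ and $\eta$, since $\Omega_\nu$ depends only on $\nu$.

We apply this to the volume form
\[
\omega=\dlog x_1\wedge\dots\wedge\dlog x_n.
\]
Since $M_k^++M_k^-$ does not involve $x_k$, mutation changes $\omega$ only by a sign. The definitions now give
\begin{equation}\label{eq:ld}
\begin{aligned}
\ld_\nu(\omega)&\geq0&&\text{for every divisor $\nu$,}\\
\ld_\nu(\omega)&=1&&\text{if $\nu$ is a divisor of any seed,}\\
\ld_\nu(\omega)&=0&&\text{if $\nu$ is toric.}
\end{aligned}
\end{equation}

\begin{lemma}\label{l:estimate}
Let $\nu$ be a divisor, let $P\in L$ have $\ell$ non-zero terms, and let $\ux^a$ be a monomial occurring in $P$. Then
\[
\nu(P)\leq\nu(\ux^a)+(\ell-1)\ld_\nu(\omega).
\]
Consequently, $\nu$ is toric if and only if $\ld_\nu(\omega)=0$.
\end{lemma}

\begin{proof}
Put $e=\ld_\nu(\omega)$. The matrix expressing the $\dlog x_i$ in a basis of $\Omega_\nu$ has entries in $\cO_\nu$, and its determinant has valuation $e$. By Cramer's rule, $\pi^e\Omega_\nu\subseteq\sum_i\cO_\nu\dlog x_i$. Writing $\partial_i=x_i\,\partial/\partial x_i$, we have $\dlog f=\sum_i(\partial_if/f)\dlog x_i$. It follows that
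\[
\nu\bigl((\partial_i-c)f\bigr)\geq\nu(f)-e\qquad\text{for all $f\in\cF^\times$ and $c\in\CC$.}
\]
For each other monomial $\ux^b$ of $P$, choose $i$ with $b_i\neq a_i$ and apply $\partial_i-b_i$. These $\ell-1$ operators turn $P$ into a non-zero multiple of $\ux^a$, which proves the inequality.

If $e=0$, then $\nu(P)$ is at most, and hence equal to, the least valuation of a monomial of $P$. Thus $\nu=\nu_m$ for $m=(\nu(x_i))_i$, and $m$ is primitive because $\nu$ is surjective. The converse is part of \eqref{eq:ld}.
\end{proof}

In particular, the set of toric divisors does not depend on the initial seed.

\begin{definition}
The algebra $R$ is \emph{admissible} if $R=\cU$, or if $R=\cA$ and there is no toric divisor $\nu$ for which $\cO_\nu$ is a localisation of $\cA$.
\end{definition}

Upper cluster algebras are thus always admissible. For ordinary cluster algebras we have the following criteria.

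\begin{lemma}\label{l:criteria}
The cluster algebra $\cA$ is admissible in each of the following cases:
\begin{enumerate}
\item $\cA=\cU$;
\item the $g$-vectors of the cluster variables lie in no closed half-space of $\mathbb{R}^r$, as happens when there is a reddening sequence (for example, a maximal green sequence);
\item $r\leq3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Case (i) holds by definition. For the others, suppose that $\cO_\nu$ is a localisation of $\cA$, where $\nu=\nu_m$. Then $\nu\geq0$ on $\cA$. The frozen variables are units, so $m$ is a non-zero vector in $\ZZ^r$.

By \eqref{eq:sep}, the monomial $\ux^{g(c)}p$ occurs in $c$, so $m\cdot g(c)\geq\nu(c)\geq0$ for every cluster variable $c$. This is impossible in case (ii). Note that a reddening sequence ends at a seed whose $g$-vectors are the negatives of the standard basis vectors.

Since $\nu$ is toric for every seed, each cluster contains a mutable variable $x_k$ with $\nu(x_k)>0$. Moreover $\min\{\nu(M_k^+),\nu(M_k^-)\}=\nu(x_kx_k')>0$. The monomials $x_k$, $M_k^+$ and $M_k^-$ involve disjoint sets of variables, so each cluster has at least three mutable variables in $\fp_\nu$. In case (iii) this forces $r=3$ and puts every mutable cluster variable in $\fp_\nu$. The residue field of $\nu$ is then generated by the $n-3$ frozen variables, whereas it has transcendence degree $n-1$.
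\end{proof}

The next result is the key step. We use primes to denote the data attached to a second initial seed, unrelated to the first.

\begin{proposition}\label{p:volume}
Any isomorphism $\phi\colon R\to R'$ of admissible algebras takes $\omega$ to a scalar multiple of $\omega'$. It therefore induces a bijection between their sets of toric divisors.
\end{proposition}

\begin{proof}
Use $\phi$ to identify $R$ with $R'$ and $\cF$ with $\cF'$, and write $\omega'=h\omega$. It is enough to show that
\begin{equation}\label{eq:claim}
\ld_\nu(\omega')\geq1\quad\text{for every divisor $\nu$ of the seed $(\ux,B)$.}
\end{equation}
Indeed, \eqref{eq:ld} then gives $\nu(h)\geq0$ for these $\nu$, so that $h\in L$. It also gives $\nu_m(h)=\ld_{\nu_m}(\omega')\geq0$ for all primitive $m$, which forces $h$ to be constant. The statement about toric divisors follows from Lemma~\ref{l:estimate}.

Suppose first that $R'$ is admissible by virtue of the second alternative in the definition. For $\nu$ as in \eqref{eq:claim}, the ring $\cO_\nu$ is a localisation of $R=R'$. Hence $\nu$ is not toric for the primed seed, and \eqref{eq:claim} follows from Lemma~\ref{l:estimate}. The proposition is symmetric in $R$ and $R'$, so only the case $R=\cU=\cU'$ remains.

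Let $\nu=\ord_\pi$, where $\pi\in\CC[\ux]$ is irreducible and has $\ell\geq2$ terms. Set
\[
q=(x_1\dotsm x_n)^N/\pi,\qquad N=\deg\pi+\ell.
\]
Then $\nu(q)=-1$. We claim that $\mu(q)\geq0$ for every divisor $\mu\neq\nu$ of every unprimed seed. The $x_i$ lie in $\cU$, so $\mu(x_i)\geq0$; put $e=\mu(x_1\dotsm x_n)$. If $e=0$, then $\cO_\mu$ is a localisation of $\cU$ containing $L$, and hence a localisation of $L$. So $\mu$ is a divisor of the initial seed other than $\nu$, and $\mu(q)=0$. If $e\geq1$, then Lemma~\ref{l:estimate} and \eqref{eq:ld} give
\[
\mu(\pi)\leq e\deg\pi+\ell-1\leq Ne,
\]
and again $\mu(q)\geq0$.

Since $\cU$ is the intersection of the valuation rings of the divisors of all seeds, the claim shows that $q\,\fp_\nu\subseteq\cU$. On the other hand $q\notin\cU=\cU'$, so $\nu'(q)<0$ for some divisor $\nu'$ of some primed seed. From $q\,\fp_\nu\subseteq\cU'$ we obtain $\fp_\nu\subseteq\fp_{\nu'}$. Localising $\cU$ at these two primes gives $\cO_{\nu'}\subseteq\cO_\nu$. A discrete valuation ring is a maximal proper subring of its field of fractions, so $\nu=\nu'$. Thus $\ld_\nu(\omega')=1$ by \eqref{eq:ld}, as required.
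\end{proof}

\begin{lemma}\label{l:kernel}
If an automorphism $\phi$ of $R$ satisfies $\nu\circ\phi=\nu$ for every toric divisor $\nu$, then $\phi\in D$.
\end{lemma}

\begin{proof}
If $\ux^a$ occurs in $\phi(x_i)$, then $m\cdot a\geq m_i$ for all primitive $m$. Using both $m$ and $-m$, we find that $\ux^a=x_i$. So $\phi$ rescales each $x_i$, and thus rescales $M_k^\pm$ by some scalars $\lambda_k^\pm$. We must show that $\lambda_k^+=\lambda_k^-$. If not, then $M_k^+\neq M_k^-$, and
\[
\frac{M_k^+}{x_k}=\frac{x_k'M_k^+}{M_k^++M_k^-}
\]
is a linear combination of $x_k'$ and $\phi(x_k')$, and so lies in $R$. This is impossible, as it is not a Laurent polynomial in the cluster obtained by mutating at $k$.
\end{proof}

We can now classify gradings. Recall that a derivation is \emph{locally finite} if every element lies in a finite-dimensional invariant subspace.

\begin{theorem}\label{t:seeds}
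Let $R$ be the upper cluster algebra of any seed, or an admissible cluster algebra.
\begin{enumerate}
\item For each locally finite derivation $\partial$ of $R$, there is a unique $\lambda\in\Hom_\ZZ(K,\CC)$ such that $\partial$ acts on $R_\kappa$ by $\lambda(\kappa)$. In particular, $R$ has no non-zero locally nilpotent derivation.
\item For each $\abgp$-grading of $R$, there is a finite subgroup $F\leq\abgp$ such that the induced $\abgp/F$-grading is a seed grading. In particular, every grading by a torsion-free group is a seed grading.
\item An $\abgp$-grading is a seed grading if and only if $\nu(f)=\min_\alpha\nu(f^\alpha)$ for every toric divisor $\nu$ and every $f\in R$, where the $f^\alpha$ are the homogeneous components of $f$.
\item For each isomorphism $\phi\colon R\to R'$ of admissible algebras, there is a unique isomorphism $\delta\colon K\to K'$ such that $\phi(R_\kappa)=R'_{\delta(\kappa)}$ for all $\kappa$.
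\end{enumerate}
\end{theorem}

\begin{proof}
(i) The maps $\phi_t=\exp(t\partial)$, for $t\in\CC$, form a one-parameter group of automorphisms of $R$. Each $\phi_t(x_i)$ is a linear combination of a fixed finite set of Laurent monomials, with coefficients that are entire functions of $t$. Hence there is a countable set $Z\subset\CC$ outside which the set of monomials occurring in each $\phi_t(x_i)$ is constant.

Let $\nu$ be toric. By Proposition~\ref{p:volume}, $\nu\circ\phi_t$ is toric, and so is determined by its values on the $x_i$. It is therefore independent of $t\notin Z$. Given any $t$, choose $t'$ such that neither $t'$ nor $t+t'$ lies in $Z$. Then $\nu\circ\phi_t\circ\phi_{t'}=\nu\circ\phi_{t'}$, whence $\nu\circ\phi_t=\nu$. By Lemma~\ref{l:kernel}, $\phi_t$ acts on each $R_\kappa$ by a scalar, and differentiating shows that $\partial$ does too. This scalar is additive in $\kappa$ by the Leibniz rule, so Remark~\ref{r:monoid} provides $\lambda$.

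(ii) Let $H\leq\abgp$ be generated by the degrees of the homogeneous components of $x_1,\dotsc,x_n$, so that $\CC[\ux]\subseteq\bigoplus_{\alpha\in H}R^\alpha$. If $0\neq f\in R^\alpha$, then multiplying $f$ by a suitable monomial gives a non-zero element of $\CC[\ux]$, and hence $\alpha\in H$. So the grading is supported on the finitely generated group $H$. Let $F$ be its torsion subgroup.

For $\lambda\in\Hom_\ZZ(H,\CC)$, multiplication by $\lambda(\alpha)$ on $R^\alpha$ is a locally finite derivation. By (i) it acts on each $R_\kappa$ by a scalar. The kernels of all these $\lambda$ intersect in $F$, so each $R_\kappa$ lies in a single component of the $\abgp/F$-grading. Now apply Remark~\ref{r:monoid}.

(iii) In a seed grading, the $f^\alpha$ involve disjoint sets of Laurent monomials, so the condition holds. Conversely, assume the condition. For $\chi\in\Hom_\ZZ(\abgp,\CC^\times)$, the automorphism acting on $R^\alpha$ by $\chi(\alpha)$ then fixes every toric divisor. By Lemma~\ref{l:kernel} it acts on each $R_\kappa$ by a scalar. Since characters separate the elements of $\abgp$, Remark~\ref{r:monoid} applies once more.

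(iv) Pull back the $K'$-grading of $R'$ along $\phi$. By Proposition~\ref{p:volume}, the result satisfies the condition in (iii). So there is a unique homomorphism $\delta\colon K\to K'$ with $\phi(R_\kappa)\subseteq R'_{\delta(\kappa)}$. The same argument for $\phi^{-1}$ yields an inverse to $\delta$.
\end{proof}

Our strengthening of the theorem of Grabowski and Pressland follows.

\begin{theorem}\label{t:main}
Let $\cE$ be a Frobenius cluster category with a basic cluster-tilting object $T$ whose endomorphism algebra is Noetherian. Let $R=\cU(B_T)$, or let $R=\cA(B_T)$ if this algebra is admissible.
\begin{enumerate}
\item For every torsion-free abelian group $\abgp$, the set of all $\abgp$-gradings of the algebra $R$ is in bijection with $\Hom_\ZZ(\Kz(\cE),\abgp)$. The grading corresponding to $\delta$ extends to $L$, where it gives $C^T_X$ the degree $\delta[X]$.
\item For arbitrary $\abgp$, the gradings arising in this way are those satisfying the condition of Theorem~\ref{t:seeds}\textup{(iii)}. Every $\abgp$-grading arises in this way modulo a finite subgroup of $\abgp$.
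\item If $(\cE',T',R')$ is a second such triple, then every algebra isomorphism $R\to R'$ is graded with respect to a unique isomorphism $\Kz(\cE)\to\Kz(\cE')$.
\end{enumerate}
\end{theorem}

\begin{proof}
Identify $\Kz(\cE)$ with $K(B_T)$ by Theorem~\ref{t:GP}, and apply Theorem~\ref{t:seeds}.
\end{proof}

Part (iii) says that the $\Kz(\cE)$-grading belongs to the algebra alone. For instance, it is unchanged on passing to any other admissible cluster structure on the same algebra, whether or not this is related to the first by mutation. The only categorical input is that the Grothendieck group is the cokernel of the exchange matrix. The same conclusions therefore hold in the triangulated and extriangulated settings of \cite{Palu,GP2} whenever this is so.

\begin{remark}\label{r:sharp}\leavevmode
\begin{enumerate}
\item Torsion-freeness is necessary in Theorem~\ref{t:main}(i). Suppose that $\alpha\in\abgp$ has prime order $p$, and replace a non-zero $\cE$ by the product $\cE^p$. Permuting the factors cyclically gives an automorphism of $R$ of order $p$. Its eigenspaces form a grading by $\langle\alpha\rangle\leq\abgp$ in which $x_1$ is not homogeneous.
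\item One often prefers not to invert the frozen variables. Let $R^+\subseteq R$ be a $K$-graded subalgebra that contains them and becomes $R$ when they are inverted. Then a grading of $R^+$ by a torsion-free group comes from $\Kz(\cE)$ if and only if the frozen variables are homogeneous, since in that case it extends to $R$.
\end{enumerate}
\end{remark}

If $\cU$ were a Krull domain, only finitely many divisors of seeds would vanish on $x_1\dotsm x_n$, and no uniform estimate would be needed in Proposition~\ref{p:volume}. The following example shows that this can fail.

\begin{example}\label{e:Krull}
Consider the quiver $1\Rightarrow2\Rightarrow3\Rightarrow4\Rightarrow1$, where $\Rightarrow$ denotes a double arrow. Mutation at two opposite vertices reverses all arrows. Put $a_0=x_1$ and $a_1=x_2$, and let $\rho_j$ be $x_3/x_1$ for even $j$ and $x_4/x_2$ for odd $j$. Mutating alternately at the two opposite pairs produces the clusters
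\[
\{a_k,\ \rho_ka_k,\ a_{k+1},\ \rho_{k+1}a_{k+1}\},\qquad\text{where}\quad\rho_{j-1}a_{j-1}a_{j+1}=(1+\rho_j^2)a_j^2.
\]
Let $\nu$ be the divisor $\rho_1=\sqrt{-1}$ of the seed with $k=2l-1$, and let $d_j=\nu(a_j)$. Then $d_k=d_{k+1}=0$, while $d_{j-1}-2d_j+d_{j+1}$ is $1$ for odd $j$ and $0$ for even $j$. Hence $\nu(x_1)=d_0=1+3+\dots+k=l^2$. As $l$ varies we obtain infinitely many height one primes $\fp_\nu$ containing $x_1$, so $\cU$ is not a Krull domain.
\end{example}

\section{Examples}

\subsection{Unipotent cells and Grassmannians}

We first return to the two families treated in \cite[\S4]{GP}. Let $\mathcal{C}_w$ be the category attached to a Weyl group element $w$ by Buan, Iyama, Reiten and Scott \cite{BIRS}. The algebra generated by its cluster variables is the polynomial ring $\CC[N(w)]$ in $n$ variables, and $\cA$ is the coordinate ring of the unipotent cell $N^w$ \cite{GLS}. Here $\cA=\cU$ \cite{GLS2}. By \cite[\S4.1]{GP}, the group $\Kz(\mathcal{C}_w)$ has rank $n-r$, and its homomorphisms to $\ZZ$ are linear functions of the dimension vector. Theorem~\ref{t:main} shows that these account for every $\ZZ$-grading of $\CC[N^w]$. On the other hand, the polynomial ring $\CC[N(w)]$ has a grading whose support generates $\ZZ^n$. When $r>0$ this cannot come from $\Kz(\mathcal{C}_w)$, so the condition on frozen variables in Remark~\ref{r:sharp}(ii) cannot be omitted.

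The Grassmannian $\mathrm{Gr}(k,m)$ is categorified by the Frobenius cluster category of Jensen, King and Su \cite{JKS}, whose Grothendieck group records the $\mathrm{GL}_m$-weight \cite[\S4.2]{GP}. Again $\cA=\cU$, by local acyclicity \cite{MS,Muller}. So if the homogeneous coordinate ring is graded by a torsion-free group and the $m$ frozen Pl\"ucker coordinates are homogeneous, then the grading factors through the weight. In particular, all cluster variables are homogeneous.

\subsection{A cluster algebra with additional gradings}

We now show that Theorem~\ref{t:seeds} does not extend to all cluster algebras. Let $Q$ be the following quiver, in which all five vertices are mutable and are labelled by their cluster variables:
\[
x\Rightarrow y\Rightarrow z\Rightarrow x,\qquad z\to u\to y,\qquad x\to v\to z.
\]
The exchange relations are
\begin{gather*}
xx'=vy^2+z^2,\qquad yy'=ux^2+z^2,\qquad zz'=ux^2+vy^2,\\
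uu'=y+z,\qquad vv'=x+z.
\end{gather*}
There is a seed grading by $\ZZ$ with $x,y,z$ in degree $1$ and $u,v$ in degree $0$, and all degrees below refer to it. The element
\[
\theta=\frac{ux^2+vy^2+z^2}{xyz}
\]
has degree $-1$. It is a variant of a familiar element of the Markov upper cluster algebra; compare \cite{MM}.

\begin{lemma}\label{l:nonneg}
Every cluster variable of $Q$ has non-negative degree.
\end{lemma}

\begin{proof}
We use the ``enough $g$-pairs'' theorem of Cao and Li \cite[\S4.2]{CaoLi}, which implies the following. Let $I$ be a set of vertices and $c$ a cluster variable. Then some seed obtained by mutating only within $I$ has a monomial $c'$ in its $I$-indexed variables, with non-negative exponents, whose $g$-vector agrees with $g(c)$ in the coordinates indexed by $I$.

Take $I=\{x,y,z\}$. By \eqref{eq:sep}, the degree of $c$ or $c'$ is the sum of these coordinates, so $\deg c=\deg c'$. Mutation within $I$ preserves the Markov subquiver and does not change $u$ or $v$. Inductively, every exchange monomial it uses has degree $2$, and every variable it produces has degree $1$. Hence $\deg c'\geq0$.
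\end{proof}

Mutating at $u$, $z$ and $y$ in turn gives the variables
\[
u'=\frac{y+z}{u},\qquad\tilde z=\frac{yu'v+x^2}{z},\qquad\tilde y=\frac{\tilde z+u'}{y}=\frac{1+v+x\theta}{u}
\]
and the quiver
\[
u'\Rightarrow x\Rightarrow\tilde z\Rightarrow u',\qquad\tilde z\to v\to x,\qquad u'\to\tilde y\to\tilde z.
\]
This is a copy of $Q$. Therefore
\[
\sigma\colon(x,y,z,u,v)\mapsto(u',x,\tilde z,v,\tilde y)
\]
is an automorphism of $\cF$ that permutes the clusters and preserves degrees. Substituting $x^2=z\tilde z-yu'v$ and $\tilde y=(\tilde z+u')/y$, we find
\[
\sigma(\theta)=\frac{vu'^2+\tilde yx^2+\tilde z^2}{u'x\tilde z}=\frac{x^2+zu'+y\tilde z}{xyu'}=\theta.
\]

For $i\in\ZZ$, define cluster variables $u_i=\sigma^i(u)$ and $y_i=\sigma^i(y)$, of degrees $0$ and $1$ respectively. Then $(u_0,u_1,u_2)=(u,v,\tilde y)$ and $(y_{-1},y_0,y_1,y_2)=(v',y,x,u')$, the value of $y_{-1}$ following from $\sigma(v')=(u'+\tilde z)/\tilde y=y$. Applying powers of $\sigma$ to $u\tilde y=1+v+x\theta$ gives
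\begin{equation}\label{eq:tau}
\tau_i:=y_i\theta=u_{i-1}u_{i+1}-1-u_i.
\end{equation}
Solving these relations forwards and backwards, we obtain
\[
u_3=\frac{1+u+v+(x+y+z)\theta}{uv}=u_{-2}.
\]
So the $u_i$ have period $5$, and by \eqref{eq:tau} so do the $y_i$. Let $O=\CC[u_0,\dotsc,u_4]$, let $\fm\subseteq O$ be the ideal generated by the $\tau_i$, and put $t=\theta^{-1}$.

\begin{theorem}\label{t:counter}
The cluster algebra of $Q$ is the Rees algebra
\[
\cA=O[y_0,\dotsc,y_4]=\bigoplus_{d\geq0}\fm^dt^d.
\]
It has a $\ZZ$-grading in which none of the cluster variables $y_i$ is homogeneous, and it has a non-zero locally nilpotent derivation.
\end{theorem}

\begin{proof}
Let $S=O[y_0,\dotsc,y_4]\subseteq\cA$, which equals $\bigoplus_{d\geq0}\fm^dt^d$ by \eqref{eq:tau}. It contains the initial cluster, because $z=uu'-y$. Hence $\cF$ is generated by $O$ and $t$. As $t$ has degree $1$, it is transcendental over $O$, and so $\dim O=4$. By Lemma~\ref{l:nonneg}, the equality $\cA=S$ will follow once we show that every homogeneous $f\in\cU$ of degree $d\geq0$ lies in $S$.

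We use the following standard fact twice. If a domain $H$ is a hypersurface ring, and so Cohen--Macaulay, and the common zeros of $h_1,\dotsc,h_k\in H$ have codimension at least $2$, then $H=\bigcap_jH[h_j^{-1}]$.

First take $H=\CC[u^{\pm1},v^{\pm1},x,y,z,\theta]$, a hypersurface ring of dimension $5$ in which $xyz\theta=ux^2+vy^2+z^2$. It contains
\[
x'=yz\theta-ux,\qquad y'=xz\theta-vy,\qquad z'=xy\theta-z.
\]
Inverting any one of $xyz$, $x'yz$, $xy'z$ and $xyz'$ gives a ring containing the Laurent polynomial ring of a cluster, and hence containing $\cU$. Consider a common zero of these four elements. If two of $x,y,z$ vanish there, then all three do. If exactly one vanishes, then so do its mutation and $\theta$, and the remaining two satisfy a non-trivial binomial equation. In either case we obtain a set of dimension at most $3$. Thus $\cU\subseteq H\subseteq S[\theta,(u_0u_1)^{-1}]$.

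Now $\sigma$ preserves $\cU$, $S$ and $\theta$, and the degree $d$ part of $S[\theta]$ is $\fm^dt^d$. It follows that
\begin{equation}\label{eq:local}
f\theta^d\in\fm^d\,O[(u_iu_{i+1})^{-1}]\qquad\text{for all }i\in\ZZ/5\ZZ.
\end{equation}
At a common zero of the five products $u_iu_{i+1}$, at least three of the $u_i$ vanish. These zeros therefore have codimension at least $2$ in the hypersurface $\Spec O\subset\CC^5$, and so $f\theta^d\in O$. Moreover, at each such zero we have $u_i=u_{i+1}=0$ for some $i$, and then $\tau_i=-1$. Hence $\fm$ and the $u_iu_{i+1}$ together generate the unit ideal. The ideal $\{a\in O:af\theta^d\in\fm^d\}$ contains $\fm^d$ and, by \eqref{eq:local}, a power of each $u_iu_{i+1}$. So it contains $1$, and $f\in\fm^dt^d\subseteq S$.

Finally, the $O$-algebra automorphisms $t\mapsto t\pm1$ of $O[t]$ send $y_i$ to $y_i\pm\tau_i$, and so preserve $\cA$. We obtain a second grading
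\[
\cA=\bigoplus_{d\geq0}\fm^d(t+1)^d,
\]
in which $y_i=\tau_i(t+1)-\tau_i$ has two non-zero components. The required derivation is $\partial/\partial t$, which sends $u_i$ to $0$ and $y_i$ to $\tau_i$.
\end{proof}

The existence of a triangulated categorification does not prevent this behaviour.

\begin{proposition}
The quiver $Q$ has a non-degenerate Jacobi-finite potential. Its cluster algebra is therefore categorified by a Hom-finite $2$-Calabi--Yau triangulated category with a cluster-tilting object.
\end{proposition}

\begin{proof}
Name the arrows $a_i\colon x\to y$, $b_i\colon y\to z$ and $c_i\colon z\to x$ for $i=1,2$, together with $z\xrightarrow{p}u\xrightarrow{p'}y$ and $x\xrightarrow{q}v\xrightarrow{q'}z$. Composing from left to right, let
\[
W=a_1b_1c_1+a_2b_2c_2+(b_1+b_2)pp'+(c_1+c_2)qq'+a_1b_2c_1a_2b_1c_2.
\]
Let $\bar J$ be the associated graded algebra of its completed Jacobian algebra with respect to the arrow ideal. In $\bar J$ we have
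\[
b_ic_i=0,\qquad c_ia_i=-pp',\qquad a_ib_i=-qq',\qquad p'b_1=-p'b_2,
\]
and hence $b_ipp'=p'b_ic_j=qq'c_i=qq'pp'=0$. Thus a path vanishes in $\bar J$ if it contains one of $pp'$, $qq'$, $a_ib_i$, $b_ic_i$ or $c_ia_i$ followed by at least three arrows. Apart from its first arrow and its last four, a non-zero path is therefore \emph{alternating}, that is, a subpath of a power of $a_1b_2c_1a_2b_1c_2$. The Jacobian ideal also contains
\[
\bigl(b_1\partial_{b_1}W-(\partial_{a_1}W)a_1\bigr)(b_1+b_2)-b_1p\,\partial_pW=(b_1c_2a_1b_2c_1a_2-b_2c_1a_2b_1c_2a_1)(b_1+b_2).
\]
After multiplying on the right by $c_2a_1b_2c_1$, three of the four terms vanish in $\bar J$ by the above. The fourth, which is alternating, must then vanish too. Every sufficiently long alternating path contains this one, so $\bar J$ is finite-dimensional, say of dimension $N$.

The dimension of the Jacobian algebra modulo paths of length $N+1$ is an upper semicontinuous function of finitely many coefficients of the potential. It is thus at most $N$ on a non-empty Zariski open set. For potentials in this set the powers of the arrow ideal stabilise, so they are Jacobi-finite. By \cite[Corollary~7.4]{DWZ}, non-degeneracy is guaranteed by the non-vanishing of countably many non-zero polynomials in the coefficients. As $\CC$ is uncountable, both conditions can be met at once. The required category is that of Amiot \cite{Amiot}, in the completed form of \cite{KY}.
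\end{proof}

The remaining question is whether $\cA(B_T)$ can have such additional gradings when $T$ lies in a Frobenius cluster category. By Lemma~\ref{l:criteria}, an example would have at least four mutable variables, would differ from its upper cluster algebra, and would have all of its $g$-vectors in a closed half-space.

\end{document}
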